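\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\ex{\mathrm{ex}}
\def\nbr{\mathrm{nbr}}
\def\high{\mathrm{high}}
\def\ord{\mathrm{le}}
\def\sel{\mathrm{sel}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{Decomposition of Graphs into Copies of $H$ and Single Edges: the Pikhurko--Sousa Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least number of parts that suffices to partition the edges of any graph on $n$ vertices into copies of $H$ and single edges. A conjecture of Pikhurko and Sousa states that, for every non-bipartite graph $H$, this number equals the Tur\'an number $\ex(n,H)$ once $n$ is large. We disprove the conjecture. For every $r\ge3$ and every constant $C$, we construct a connected graph $H$ of chromatic number $r+1$ such that $\phi(n,H)\ge\ex(n,H)+C$ for all sufficiently large $n$.
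\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $v(G)$, $e(G)$ and $\chi(G)$ for the order, size and chromatic number of $G$, and $e(S)$ for the number of edges inside a vertex set $S$. Let $[k]=\{1,\dots,k\}$, and let $t_r(n)$ be the size of the $r$-partite Tur\'an graph $T_{n,r}$. When the vertices of a graph are divided into $r$ \emph{classes}, an edge is \emph{internal} if it lies in one class and \emph{crossing} otherwise.

The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$. Denote by $p_H(G)$ the largest number of edge-disjoint copies of $H$ in $G$, and by $\tau_H(G)$ the least number of edges meeting all copies of $H$ in $G$. A smallest partition of $E(G)$ into copies of $H$ and single edges has
$$\phi(G,H)=e(G)-(e(H)-1)\,p_H(G)$$
parts, and $\phi(n,H)$ is the maximum of $\phi(G,H)$ over graphs of order $n$. Clearly $\phi(n,H)\ge\ex(n,H)$.

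Equality was proved for triangles by Erd\H os, Goodman and P\'osa~\cite{EGP} and for all larger cliques by Bollob\'as~\cite{Bol}. Pikhurko and Sousa~\cite{PS} showed that $\phi(n,H)=\ex(n,H)+o(n^2)$ whenever $\chi(H)\ge3$, and they predicted that no error term is needed.

\begin{conj}[\cite{PS}]\label{conj}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

\"Ozkahya and Person~\cite{OP} proved the conjecture for edge-critical graphs. It was later confirmed for fans of triangles by Liu and Sousa~\cite{LS}, and for fans of cliques and intersecting odd cycles by Hou, Qiu and Liu~\cite{HQL,HQL2}. The best estimate we know for general $H$ is due to Allen, B\"ottcher and Person. In it, $\mathrm{biex}(n,H)$ is the Tur\'an number of the family of graphs spanned by two colour classes in an optimal colouring of $H$.

\begin{thm}[\cite{ABP}]
If $\chi(H)=r+1\ge3$, then $\phi(n,H)=t_r(n)+\Theta(\mathrm{biex}(n,H))$.
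\end{thm}

We show that Conjecture~\ref{conj} fails for every chromatic number larger than three.

\begin{thm}\label{main}
For all integers $r\ge3$ and $C\ge1$ there is a connected graph $H$ with $\chi(H)=r+1$ such that
$$\phi(n,H)\ge\ex(n,H)+C$$
for all sufficiently large $n$.
\end{thm}

A counterexample has to overcome two difficulties. First, it needs a graph $\Gamma$ with $\tau_H(\Gamma)>(e(H)-1)p_H(\Gamma)$, although $\tau_H\le e(H)p_H$ always holds. For $H=K_3$, the non-existence of such a graph is Tuza's conjecture~\cite{Tuza}. Second, $\Gamma$ has to govern the exact value of $\ex(n,H)$, so $H$ must describe a graph that is much larger than $H$ and is built from copies of $H$. We deal with the first difficulty by using projective planes and the density Hales--Jewett theorem, and with the second by using Wang tiles and the recursion theorem. The resulting graph $H$ is computable but very large. Our method does not settle the case $\chi(H)=3$.

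Section 2 collects the tools, and Section 3 proves Theorem~\ref{main}.

\section{Lemmas}

We start with two classical results.

\begin{lem}[Erd\H os~\cite{Erd}, Simonovits~\cite{Sim}]\label{stab}
Let $\chi(H)=r+1\ge3$. An $H$-free graph with $n$ vertices and $\ex(n,H)$ edges has minimum degree at least $(1-1/r-o(1))n$, and it can be made $r$-partite by deleting $o(n^2)$ edges.
\end{lem}

A \emph{combinatorial line} in $[m]^N$ consists of $m$ words that agree outside a non-empty set of coordinates, on which the $i$th word is constantly $i$.

\begin{lem}[Furstenberg and Katznelson~\cite{FK}]\label{dhj}
Given $m$ and $\eta>0$, for all large $N$ every subset of $[m]^N$ of density at least $\eta$ contains a combinatorial line.
\end{lem}

\begin{lem}\label{tree}
Given $\beta>0$ and $a',\Delta,k$, the following holds for all large $D$. Every $K_{a',a'}$-free graph of minimum degree at least $\beta D$ contains all trees with at most $kD$ vertices and maximum degree at most $\Delta$.
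\end{lem}
\begin{proof}
By the theorem of Friedman and Pippenger~\cite{FP}, it suffices that $|N(Y)|\ge(\Delta+1)|Y|$ whenever $|Y|\le2kD$. If $Y$ violates this, then $Z=Y\cup N(Y)$ satisfies $\beta D\le|Z|\le(\Delta+2)|Y|$ and
$$e(Z)\ge\frac{\beta D|Y|}2\ge\frac{\beta|Z|^2}{4k(\Delta+2)^2}.$$
For large $D$ this contradicts the K\H ov\'ari--S\'os--Tur\'an bound $e(Z)=O(|Z|^{2-1/a'})$~\cite{KST}.
\end{proof}

Call a family of $k$-sets \emph{$w$-robust} if any two members intersect and, for every multiset of fewer than $wk$ points, some member contains fewer than $w$ of them. If $\cA$ is $k$-uniform and $w$-robust and $\cA'$ is $wk$-robust, then the product $\{A\times A':A\in\cA,\ A'\in\cA'\}$ is $w$-robust. Indeed, we first choose $A'$ with fewer than $wk$ points of the multiset above it, and then choose $A$. So a product is as robust as we wish, provided each factor is chosen after the preceding ones.

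\begin{lem}\label{typed}
For all $w,j\ge1$ there is a $w$-robust family whose points are divided into $2^j$ \emph{types} so that, for each type, all members have the same positive number of points of that type. For one of the types this number is $1$.
\end{lem}
\begin{proof}
By taking products we may assume $j=1$. Take all lines but one, $\ell_\infty$, of a projective plane of order $q>w$. The types are $\ell_\infty$ and its complement. A multiset of fewer than $w(q+1)<q^2$ points misses some point outside $\ell_\infty$. One of the $q+1$ lines through this point contains fewer than $w$ points of the multiset.
\end{proof}

Random sets of lines were studied by Erd\H os and Lov\'asz~\cite{EL} and by Kahn~\cite{Kahn}, whose results give the case $w=1$ of the next lemma. The sampling step in our proof is Maurey's empirical method.

\begin{lem}\label{sparse}
For all $w,k\ge1$ there is a $w$-robust family $\cL$ of lines of a projective plane, together with pairwise disjoint $k$-sets $O_\ell\subset\ell$ $(\ell\in\cL)$.
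\end{lem}
\begin{proof}
In a plane of large order $q$, keep each line independently with probability $\rho=1/(2k)$. With high probability every point is on at most $(q+1)/k$ kept lines, and then Hall's theorem gives the sets $O_\ell$.

For robustness it suffices to consider multisets $x$ of exactly $w(q+1)-1$ points. Put $y(\ell)=x(\ell)-w$, and let $u$ be the number of lines with $y(\ell)<0$. For every point $p$,
\begin{equation}\label{inv}
\sum_{\ell\ni p}y(\ell)=q\,x(p)-1 .
\end{equation}
So each point with $x(p)=0$ is on one of these $u$ lines, whence $u\ge q-w$. Also $\sum_\ell y(\ell)=wq-q-1$, so $\|y\|_1\le wq+2wu\le4wu$.

Choose a line $\ell$ with probability $|y(\ell)|/\|y\|_1$. By \eqref{inv}, the random variable $q^{-1}\|y\|_1\,\mathrm{sgn}(y(\ell))\,\mathbf 1_{p\in\ell}$ has mean $x(p)-1/q$, and its absolute value is at most $4wu/q$. By Hoeffding's inequality, some sample of $O((u/q)^2\log q)$ lines estimates all these means to within $1/4$. This signed sample and the integer $\|y\|_1$ determine $x$. Hence at most $\exp(O((u/q)^2\log^2q))$ multisets have a given value of $u$, which is $e^{o(u)}$ for $u\le q^{3/2}$. For larger $u$, the total number $\exp(O(q\log q))$ of multisets is already $e^{o(u)}$. So robustness fails with probability at most $\sum_{u\ge q-w}e^{o(u)-\rho u}=o(1)$.
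\end{proof}

\begin{lem}\label{outer}
For every $w$ and every finite set $E$ there is a $w$-robust family $\cO$ with the following properties. Each point has a \emph{kind} in $E$, and the points are partitioned into \emph{groups}, each having at most one point of each kind. Every member contains a \emph{complete} group, that is, one in which all kinds occur. Between any two members there is a bijection preserving kinds and the partition into groups.
\end{lem}
\begin{proof}
Take $\cA$ from Lemma~\ref{typed}, and merge types so that they are indexed by $E$. Let $\Theta$ be the set of tuples $(p_e)_{e\in E}$ in which $p_e$ is a point of type $e$. Take a sufficiently robust $\cL$ from Lemma~\ref{sparse} with $k=|\Theta||E|$, and write $O_\ell=\{o(\ell,p,e):p\in\Theta,\ e\in E\}$. Let $\cO$ be the product of $\cA$ and $\cL$. The kind of a point is the type of its first coordinate. The groups are the sets $\{(p_e,o(\ell,p,e)):e\in E\}$ with $\ell\in\cL$, $p\in\Theta$, and the remaining singletons.

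A member $A\times\ell$ meets the group indexed by $(\ell,p)$ in the kinds $e$ with $p_e\in A$. It meets every other group in at most one point. So it contains a complete group. For each $E'\subset E$ with $|E'|\ge2$, the number of groups that it meets in exactly the kinds $E'$ does not depend on the member. Neither does the number of its points of each kind. The bijections follow.
\end{proof}

We also use the standard simulation of Turing machines by Wang tiles; see~\cite{Rob}. Computations have recently been encoded in hypergraph Tur\'an problems by Li and Liu~\cite{LL}.

A \emph{tile} is a unit square with coloured sides, one colour being called \emph{border}. In a tiling of a rectangle, touching sides have the same colour, and the border sides are exactly those on the boundary. Fix $r$ and a finite set of relation symbols, including a unary symbol $\nbr$. A tile may carry a \emph{flag}, which is a relation symbol, and some \emph{marks}, which are positive integers. A row \emph{displays} the statement $R(y_1,\dots,y_j)$ if it has a tile with flag $R$ and, for each $l\in[j]$, its tile in column $y_l$ has mark $l$.

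\begin{lem}\label{tiles}
From any program $\mathsf p$ one can compute a finite set of tiles, with $r$ distinguished \emph{corner tiles} whose left and lower sides are border, such that the following hold.
\begin{itemize}
\item[(a)] Each tile records the parities of its row and column. Two matching tiles agree on which of their sides perpendicular to the common side are border.
\item[(b)] Suppose $\mathsf p$ outputs an integer $N_0$ and sets $\Lambda_1,\dots,\Lambda_r$ of statements about elements of $[N_0]$. Then exactly one tiling $\Sigma_i$ of a rectangle has the $i$th corner tile at its lower left. All $\Sigma_i$ have the same width and the same height, both at least $N_0$. In $\Sigma_i$ no two rows are equal and no two columns are equal. The statements displayed in $\Sigma_i$ are exactly those of $\Lambda_i$ and the statements $\nbr(y)$ for the columns $y>N_0$.
\end{itemize}
\end{lem}
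\begin{proof}
Consider a one-tape machine that keeps $i$ in its state, runs $\mathsf p$, and visits the first $N_0$ squares. For each statement in $\bigcup_j\Lambda_j$ it places the marks, passes through a state that is flagged if the statement is in $\Lambda_i$, and erases the marks. It then displays $\nbr(y)$ for every visited square $y>N_0$, and halts on the rightmost visited square. Its moves do not depend on $i$.

Take the usual tiles for space-time diagrams of this machine, with the information in (a) added. Require the bottom row to be an initial configuration and the upper right tile to contain the halted head. The diagram is then the only tiling. Its rows differ because a halting run repeats no configuration, and its columns differ because the head visits each of them.
\end{proof}

\begin{lem}[Kleene's recursion theorem; see~\cite{Rog}]\label{rec}
For every total computable function $\Phi$ on programs, some program $\mathsf p$ halts with output $\Phi(\mathsf p)$.
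\end{lem}

\section{Proof of Theorem \ref{main}}

Fix $r\ge3$ and $C$. The plan is as follows. In Step 1 we build a graph $B$ with a family of pairwise intersecting copies of a graph $P$ that cannot be covered by fewer than $e(P)$ edges. In Step 2 we list local rules that make the classes of a nearly extremal graph simulate a program. In Step 3 we glue $H$ from copies of $P$, so that breaking a rule creates a copy of $H$. In Step 4 we glue $\Gamma$ from copies of $B$, choose a program that prints $\Gamma$, and define a graph $G^*\supset\Gamma$ of order $n$. Step 5 shows that all copies of $H$ in $G^*$ are the intended ones. Step 6 shows that $\ex(n,H)$ is at most about $e(G^*)-\tau_H(\Gamma)$.

\medskip
\noindent\textbf{Step 1. The graphs $B$ and $P$.}

Call the elements of $[r+1]$ \emph{directions}. We first fix a graph $Q$, whose vertices are called \emph{sorts}. Each sort has a direction, a class in $[r]$, and one of five roles: \emph{root}, \emph{key}, \emph{control}, \emph{port} or \emph{pin}. There is exactly one port for each direction and class, and every edge joins a pin to a non-pin of a different direction. We require the following.
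\begin{itemize}
\item[(Q1)] Every pin is adjacent to exactly one port.
\item[(Q2)] For each class and each direction other than its own, a pin is adjacent to at least two roots, a key and a control of that class and direction. Any two pins are adjacent to a common key and to a common control.
\item[(Q3)] For each class and each direction other than its own, a non-pin is adjacent to at least two pins of that class and direction.
\item[(Q4)] The sets of roots adjacent to distinct pins are incomparable under inclusion. So are the neighbourhoods of distinct non-pins.
\end{itemize}
To obtain $Q$, take $k$ roots, $k$ keys and $k$ controls of each direction and class. Give each port $k$ pins of its own for each class and each other direction. Join each pin to each root, key and control of a different direction with probability $1/2$. For large $k$ all the requirements hold with high probability.

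Let $M>2e(Q)$ be a power of two. Fix a map $g:\Z_M\to E(Q)$ that takes each value at two consecutive non-zero residues. By Lemma~\ref{typed}, choose families $\cA_1,\dots,\cA_{r+1}$ on sets $\Pi_1,\dots,\Pi_{r+1}$ whose product $\cA$ is $1$-robust. Each has type set $\Z_M$, and type $0$ occurs once in every member. A point $x\in\prod_\delta\Pi_\delta$ has a type in $\Z_M^{r+1}$. We write $x^\delta$ for $x$ with its $\delta$th coordinate omitted, and call $x^\delta$ a \emph{line}. Put
$$c=\max_\delta|\Pi_\delta|,\qquad b=c+1,\qquad \sigma=r^2b.$$

Next we define a graph $J$. It depends on an integer $D$ that is fixed in Step 2. Each vertex of $J$ has a class and a direction, adjacent vertices have different directions, and each edge has a \emph{position} in $\Z_M^{r+1}$. The position is $0$ unless stated otherwise. A \emph{layer} is an $r$-tuple of disjoint vertex sets. A layer $(Z^1,\dots,Z^r)$ \emph{follows} $(Y^1,\dots,Y^r)$ if $Z^i$ is completely joined to $Y^j$ for all $j\ne i$.
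\begin{itemize}
\item \emph{Layers.} There are layers $L_0,\dots,L_9$, each following the previous one, and $L_0$ is a clique. The set $L_k^i$ has class $i$. It has $rb$ vertices if $k\in\{7,9\}$ and one vertex otherwise. The direction of $L_0^i$ is $i$, that of the odd layers is $r+1$, and that of the other layers is $1$.
\item \emph{Trees.} Every root sort $\rho$ is a vertex of $J$. Let $\delta$ be its direction. For each $\theta\in\Z_M^{r+1}$ with $\theta_\delta=0$, attach to $\rho$ a tree of depth $r+1$, rooted at $\rho$, in which every non-leaf has exactly two children of each class. For $0\le k\le r$, the vertices of depth $k$ have direction $\delta+k$ (modulo $r+1$). The edges to their children have the position obtained from $\theta$ by setting the coordinates $\delta,\dots,\delta+k$ to $0$.
\item \emph{Blocks.} Let $h$ be the total number of leaves. Using new vertices, extend the $j$th leaf to a complete bipartite \emph{block} $K_{s_j,t_j}$ within the class of the leaf, where
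$$s_j=(4c)^j,\qquad t_j=D(4c)^{2h+1-j}.$$
Give the two sides different directions in $[r]$, so that the leaf and its parent have different directions. Join each block vertex of class $i$ to all of $L_9\setminus L_9^i$.
\end{itemize}
The \emph{sort} of a root in $J$ is the root itself. The sort of any other vertex of $J$ is the port with the same direction and class. Put
$$d=c(s_h+\sigma+2r+1).$$
Note that $c,b,\sigma$ and $d$ do not depend on $D$.

Apply Lemma~\ref{outer} with $E=E(J)$ to get a family $\cO$ whose product $\cF$ with $\cA$ is $1$-robust. For a point $(x,\omega)$ of this product and a sort $v$ of direction $\delta$, define a vertex $v(x,\omega)$ as follows.
\begin{itemize}
\item If $v$ is a root or a key, then $v(x,\omega)=(v,x^\delta)$.
\item Suppose $v$ is a port and is the sort of an end $u$ of the kind of $\omega$. Then $v(x,\omega)=(u,x^\delta)$ if $u\in L_9$, and $v(x,\omega)=(u,x^\delta,\text{the group of }\omega)$ otherwise.
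\item In all other cases $v(x,\omega)=(v,x^\delta,\omega)$.
\end{itemize}
This vertex has sort $v$ and inherits its role, class and direction. In the second case it \emph{lies over} $u$. A root lies over its sort.

We turn every point $(x,\omega)$ into an edge $v(x,\omega)v'(x,\omega)$. Let $e$ be the kind of $\omega$, let $\theta$ be the position of $e$, and let $\theta'$ be the type of $x$. If $\theta'=\theta$, then $v,v'$ are the sorts of the ends of $e$, and the edge is \emph{special}. Otherwise $vv'=g(\sum_\delta(\theta'_\delta-\theta_\delta))$. The two ends determine $x$, because their directions differ. They also determine $\omega$: a pin records $\omega$, and the ends of a special edge give its kind and its group. So we obtain a simple graph $B$, and each $f\in\cF$ is the edge set of a subgraph $P_f$. An edge is special exactly when neither end is a pin. The edges $(x,\omega)$ with a fixed $\omega$ form the \emph{sheet} $\omega$.

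Call roots, controls and the vertices over $L_0,\dots,L_7,L_9$ \emph{public}, and all other vertices \emph{private}.

\begin{claim}\label{piece}
\begin{itemize}
\item[(a)] The graphs $P_f$ are isomorphic to one graph $P$, by isomorphisms that preserve sorts, sheets, groups and the vertices of $J$ below. Any two of them share an edge. Any set of fewer than $e(P)$ edges misses one of them.
\item[(b)] In each sheet of $P$, a vertex of sort $v$ has a neighbour of every sort adjacent to $v$ in $Q$.
\item[(c)] In each sheet of $P$, the pins and controls induce a connected graph. The pins and keys of the whole of $P$ also induce a connected graph.
\item[(d)] Every internal edge of $B$ has a private end of degree at most $d$. Every internal neighbour of a public vertex is private and has at most $c$ public neighbours.
\end{itemize}
\end{claim}
\begin{proof}
Part (a) follows from Lemmas~\ref{typed} and~\ref{outer} and the robustness of $\cF$. For (b), note that $\sum_\delta(\theta'_\delta-\theta_\delta)$ takes all values along any line of a member of $\cA$.

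For (c), take an edge $vv'$ of $Q$ with directions $\delta,\delta'$, and fix $\omega$ and all other coordinates. Since $g$ equals $vv'$ at two consecutive residues, the corresponding vertices of sorts $v$ and $v'$ are spanned by a blow-up of a cycle of length $2M$. By (Q2), we can therefore change any coordinate of a pin by walking through controls, and we can pass between any two pin sorts. The same holds with keys in place of controls, and the keys are common to all sheets.

For (d), a vertex has at most $c$ edges in each sheet. So a pin has degree at most $c$, and a private vertex over $u$ has degree at most $c\deg_J(u)$. An internal edge of $J$ has an end on the larger side of a block or at depth $1,\dots,r$ in a tree. This gives the first assertion. An internal neighbour of a public vertex is a pin or lies over a vertex of depth $1$. In the latter case its public neighbours are roots, all reached within one sheet.
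\end{proof}

Fix a complete group in $P$. Every member of $\cA$ has a unique point of type $0$. So the special edges of this group that come from the layers and blocks, including the edges between the blocks and $L_9$, form an exact copy of that part of $J$. We call these the \emph{layers and blocks of $P$}.

\medskip
\noindent\textbf{Step 2. Rules and patterns.}

Let $\mathsf p$ be an arbitrary program. Apply Lemma~\ref{tiles} with symbols $\nbr$ of arities $1,\dots,d+1$, a unary symbol $\high$, and binary symbols $\ord$ and $\sel$. Add a \emph{blank} tile with four border sides and no flag or mark. Number the tiles $1,\dots,k_0$, and set
$$K=20k_0+200,\quad K'=K+101,\quad a=K'+d+1,\quad a'=100raK',\quad\beta=\frac1{100r}.$$
Now fix an even $D\ge100r(\sigma+a')$ so large that Lemma~\ref{tree} holds with $\Delta=a+1$ and $k=2a^4$, and that every $K_{a,a}$-free graph on $j\le D$ vertices has at most $\beta Dj$ edges. Let $S_0$ be the complete $a$-ary tree of depth $j+3$, where $j$ is least with $a^j>D$. Then $v(S_0)\le2a^4D$.

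We state six rules for a graph with $r$ classes. Except in (R5e), (R6c) and (R6d), everything refers to the subgraph induced by a single class. A vertex set is \emph{dense} if it arises from a copy of $K_{2a,2a}$ by repeatedly adding a vertex with at least $2a$ neighbours in the current set. A \emph{cell} is a set of $D$ vertices with at most $2aK'$ non-adjacent pairs. A \emph{hub} is a vertex that sends at least two edges to cells not containing it.
\begin{itemize}
\item[(R1)] There is no copy of $S_0$.
\item[(R2)] Every dense set $S$ satisfies $|S|\le D$ and $|S\cup N(S)|\le D+K'$.
\item[(R3)] At most $K'$ edges leave a cell, and no two leave at the same vertex of the cell.
\end{itemize}
Under (R3), distinct cells are disjoint, since otherwise at least $D-1-2aK'>K'$ edges would leave one of them. Also no hub lies in a cell. The \emph{star} of a cell records how many edges it sends to each hub and to each other cell. Its \emph{weight} counts each edge to a hub as $1$ and each edge to a cell as $1/2$.

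The $i$th tile has the following \emph{standard star}. For each non-border side it sends edges to a separate cell: $20$ or $40$ for a vertical side, and $60$ or $80$ for a horizontal side, according to the parity of the grid line containing that side. It sends $10i$ edges to a \emph{row hub}. To a different \emph{column hub} it sends as many edges as make the weight $K+1$ for a corner tile and $K$ for any other tile. This last number exceeds $10k_0$, and the star has at most $K'$ edges.
\begin{itemize}
\item[(R4)] The star of every cell arises from a standard star by deleting edges.
\end{itemize}
A cell is \emph{good} if its weight exceeds $K-1$, and \emph{bad} otherwise. For a good cell $U$ at most three edges have been deleted. So rounding to multiples of $10$ determines its tile, its row hub, its column hub, and its neighbouring cells $U^\rightarrow,U^\leftarrow,U^\uparrow,U^\downarrow$ across the non-border sides. In the next rule, $U$ and $U'$ are good cells.
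\begin{itemize}
\item[(R5)]
\begin{itemize}
\item[(a)] If $U^\rightarrow=U'$, then $U'^\leftarrow=U$, the tiles match, and the row hubs coincide. If $U^\uparrow=U'$, then $U'^\downarrow=U$, the tiles match, and the column hubs coincide.
\item[(b)] If $U^\rightarrow=U'^\rightarrow$ or $U^\uparrow=U'^\uparrow$, then $U=U'$. If $U^\rightarrow=U'^\uparrow$, then $U^\downarrow$ is defined.
\item[(c)] If $U^\rightarrow$ and $U^\uparrow$ are good, then $(U^\rightarrow)^\uparrow=(U^\uparrow)^\rightarrow$.
\item[(d)] If $U,U'$ have the same row hub and the same column hub, then they have the same tile.
\item[(e)] If $U,U'$ have the same corner tile, then they lie in the same class.
\end{itemize}
\end{itemize}
A statement $R(y_1,\dots,y_j)$ about hubs \emph{holds} if, among the good cells with some common row hub, one has flag $R$ and, for each $l$, one has mark $l$ and column hub $y_l$. In addition, $\nbr(y)$ holds for the row hub $y$ of every good cell.
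\begin{itemize}
\item[(R6)]
\begin{itemize}
\item[(a)] If $\nbr(y,y_1,\dots,y_j)$ holds, where $j\ge0$, then any neighbour of $y$ other than $y_1,\dots,y_j$ is not a hub and is adjacent to no hub but $y$.
\item[(b)] The hubs for which $\high$ holds are pairwise non-adjacent, and no vertex is adjacent to $d+1$ of them.
\item[(c)] If $\ord(x,x')$ and $\ord(y',y)$ hold in different classes, then $xy$ and $x'y'$ are not two distinct edges.
\item[(d)] If $\sel(x,u)$ and $\sel(y,v)$ hold in different classes, then $xy$ and $uv$ are not both edges.
\end{itemize}
\end{itemize}

From a graph that breaks a rule we extract a bipartite subgraph of bounded order, called a \emph{pattern}, whose vertices keep their classes. Consider the first rule that is broken. For (R1), take $S_0$. For (R2), we may assume $|S|\le D+1$. Keep the initial $K_{2a,2a}$ and, for each added vertex, $a$ edges to one side of the bipartite graph built so far. If $|S|\le D$, add pendant edges to reach $D+K'+1$ vertices. The patterns for (R1) and (R2) are called \emph{basic}.

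For (R3), take the cell and at most $K'+1$ offending edges. For (R4)--(R6), take the cells and edges in the violation, including the cells that make its statements hold. Add their stars and the cells that these stars enter. For each hub that now occurs, add two edges and the cells which show that it is a hub. In all cases the edges not inside cells form a bipartite graph; for (R4)--(R6) they form a forest, by (R3). Extend its bipartition so that every cell is split in half, and delete the edges inside the halves.

There are finitely many patterns, and they can be listed effectively. We define bipartite graphs $F_1,\dots,F_q$, each with $r$ classes, as follows.
\begin{itemize}
\item For each basic pattern, take $\sigma$ disjoint copies of it in one class.
\item For each pattern, basic or not, take its \emph{guarded} version. For every vertex $v$ of the pattern and every class not containing $v$, this has $D+\sigma$ new disjoint copies of $K_{a,a}$ in that class, each with one side joined to $v$.
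\end{itemize}

\medskip
\noindent\textbf{Step 3. The graph $H$.}

Put $t=D+v(B)$. We first build a graph $T$. Take a clique $k_3,\dots,k_r$, vertices $v_0,\dots,v_{q+1}$ joined to all of it, and the edge $v_0v_{q+1}$. For $0\le i\le q$, regard $Z_i=(v_i,v_{i+1},k_3,\dots,k_r)$ as a layer. In every proper $r$-colouring some $Z_i$ receives all $r$ colours. For $i\ge1$, add a layer $O_i$ of single vertices following $Z_i$. Add six successive layers of single vertices after $Z_0$. Now blow up every vertex to an independent set of size $rt$. After the sixth layer add a seventh, $(A^1,\dots,A^r)$, with $|A^j|=rb$. Finally, for $i\ge1$, add $F_i$ so that its classes form a layer following $O_i$.

For $0\le i\le q$, define \emph{colouring $i$} of $T$ as follows. The sets replacing $v_0,\dots,v_i$ get colour $1$, those replacing $v_{i+1},\dots,v_{q+1}$ get colour $2$, and that replacing $k_j$ gets colour $j$. In each layer after $Z_i$, the $j$th set gets colour $j$. Every other $Z_{i'}$ misses a colour. So we can give a single colour to each layer $O_{i'}$ with $i'\neq i$, and to each of the seven layers after $Z_0$ if $i\ne0$, and colour each $F_{i'}$ with $i'\ne i$ by two further colours, all properly. Thus colouring $0$ is proper. For $i\ge1$, the monochromatic edges of colouring $i$ are the internal edges of $F_i$.

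There is a homomorphism $T\to J$ that sends the $k$th layer after $Z_0$ to $L_k$, bijectively for $k=7$. It sends every other vertex to $L_0$ according to colouring $0$.

Take a copy of $P$ for every edge of $T$, and $r^2t$ \emph{extra} copies. Call these copies \emph{pieces}, and let $m$ be their number. The graph $H$ is obtained by three identifications.
\begin{itemize}
\item Each root, each control and each vertex over $L_9$ is identified with its copies in all other pieces.
\item In the piece of an edge $yz$ of $T$, the images of $y$ and $z$ in the layers of $P$ are identified with $y$ and $z$.
\item In each extra piece, the layer $L_7$ is identified with $(A^1,\dots,A^r)$.
\end{itemize}
The vertices common to two pieces are public. They include no pin, and no two of them lie over adjacent vertices of $J$. So the pieces are edge-disjoint and $e(H)=m\,e(P)$. Moreover $T\subset H$, and $H$ is connected by Claim~\ref{piece}. All pieces have the same layer $L_9$. It is an independent set of size $\sigma$, which we denote by $X$.

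\begin{claim}\label{colour}
The graph $H-X$ is $r$-colourable. For all $i\in[q]$ and $\kappa\in[r]$, colouring $i$ extends to an $r$-colouring of $H$ whose monochromatic edges outside $F_i$ form a matching of colour $\kappa$. No vertex of this matching lies in $F_i$ or has a neighbour in $F_i$.
\end{claim}
\begin{proof}
For every group in every piece we choose a colouring of $J$, and give each vertex over $u$ the colour of $u$. In all these colourings the roots and $L_9$ get colour $1$, while the blocks and the other tree vertices are properly coloured with $2$ and $3$. Keys, controls and the remaining ports get colour $1$. By (Q1), a pin then sees at most two colours and can be given a third. It remains to colour $L_0,\dots,L_8$. Colouring them by class proves the first assertion.

For the second, call a layer \emph{constant} if it receives one colour. A layer that misses a colour can be followed by a constant layer, and between two constant layers we can always put another. We distinguish three cases.

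(I) Consider the fixed complete group in the piece of a monochromatic edge of $T$. This edge lies in $L_0$. Colour $L_0$ so that no other edge is monochromatic. Then $L_0$ misses a colour, and we make all later layers constant.

(II) Consider the fixed complete group in the piece of a properly coloured edge that lies in $L_0\cup\dots\cup L_4$. The ends of the edge have different classes. Colour $L_0,\dots,L_6$ by class, with the colours permuted so that these ends get their prescribed colours. Then change the colour of one vertex of $L_6$ to $\kappa$. This creates exactly one monochromatic edge, between $L_5$ and $L_6$. Make $L_7$ and $L_8$ constant.

(III) For every other group, colour $L_0$ and $L_1$ by class and change the colour of one vertex of $L_1$ to $\kappa$. Make all later layers constant, giving $L_4,\dots,L_7$ the colours of the corresponding layers of $T$.

In (II) and (III) the monochromatic edge of $J$ has position $0$, so it gives at most one edge in each group of each piece. Its ends belong to no other piece and have no neighbour in $F_i$.
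\end{proof}

\medskip
\noindent\textbf{Step 4. The graphs $\Gamma$ and $G^*$.}

We use a power construction of the kind found in the partite method of Ne\v set\v ril and R\"odl~\cite{NR}. Number the pieces by $[m]$. For each $f\in\cF$ fix an isomorphism $P\to P_f$ as in Claim~\ref{piece}(a). For $v\in V(B)$ and $i,i'\in[m]$, write $i\sim_{f,v}i'$ if either $i=i'$, or $v\in V(P_f)$ and the pieces $i,i'$ share the vertex of $P$ corresponding to $v$.

Take a copy of $B$, called a \emph{bundle}, for every word $w\in[m]^{\cF\times[N]}$. Identify the copies of $v$ in the bundles $w$ and $w'$ whenever $w_{f,j}\sim_{f,v}w'_{f,j}$ for all $f$ and $j$. Let $\Gamma$ be the resulting graph and $\mu$ the number of bundles. We choose $N$ so that Lemma~\ref{dhj} holds with $\eta=1/(2e(H)|\cF|)$, and
\begin{equation}\label{mu}
\frac{\mu}{2m}\ge rD^2+C .
\end{equation}
The vertices of $\Gamma$ inherit all their attributes from $B$. If two words differ in a coordinate $(f,j)$, then the common vertices of their bundles correspond to public vertices of $P_f$ that are pairwise non-adjacent in $B$. Hence the bundles are edge-disjoint induced copies of $B$, a private vertex lies in only one bundle, and Claim~\ref{piece}(d) also holds for $\Gamma$.

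\begin{claim}\label{cover}
$\tau_H(\Gamma)\ge e(P)\mu-\mu/(2m)$.
\end{claim}
\begin{proof}
Delete fewer edges than this. Then more than $\mu/(2e(H))$ bundles lose fewer than $e(P)$ edges, and each of these retains some $P_f$. So one $P_f$ is retained in at least $\eta\mu$ bundles. Fix the coordinates outside $\{f\}\times[N]$ so that these bundles still have density at least $\eta$. By Lemma~\ref{dhj} they contain a combinatorial line. Its $i$th and $i'$th bundles share $v$ exactly when $i\sim_{f,v}i'$, so their copies of $P_f$ form a copy of $H$.
\end{proof}

We now describe $\Gamma$ by statements. Put $z=v(\Gamma)$, and number the vertices in each class of $\Gamma$ starting from $1$. Let $I=\{z+1,\dots,N_0\}$ consist of one \emph{run} of $3z^2$ consecutive integers for each non-adjacent pair of vertices in different classes of $\Gamma$. Note that $N_0>D+K'$. Let $\Lambda_i$ consist of
\begin{itemize}
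\item $\high(u)$, for each vertex $u$ of class $i$ with more than $d$ internal neighbours;
\item $\nbr(u,u_1,\dots,u_j)$, for each other vertex $u$ of class $i$, where $u_1,\dots,u_j$ are its internal neighbours;
\item $\nbr(y)$, for each $y\in[N_0]$ that is not the number of a vertex of class $i$;
\item $\ord(x,x')$, for all $x\le x'$ in $I$;
\item $\sel(x,u)$, whenever $u$ has class $i$ and $x$ is in the run of a pair containing $u$.
\end{itemize}

Everything so far was obtained from the text of $\mathsf p$, without running it. The requirements on $D$ are effective, and every other choice can be made by a terminating search. So $\mathsf p\mapsto(N_0,\Lambda_1,\dots,\Lambda_r)$ is a total computable function. By Lemma~\ref{rec}, \emph{we fix $\mathsf p$ so that it outputs its own $(N_0,\Lambda_1,\dots,\Lambda_r)$}. This fixes $H$ and $\Gamma$, and Lemma~\ref{tiles} gives tilings $\Sigma_1,\dots,\Sigma_r$. Let $s$ be the number of squares of $\Sigma_i$ and $h_0$ its total number of rows and columns. Put
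$$\lambda_0=\frac1D\left(\binom D2+K\right),\qquad\lambda=\lambda_0+\frac1{sD}.$$

For large $n$ we obtain $G^*$ from $T_{n,r}$. In the $i$th class, reserve one vertex as a hub for each row and each column of $\Sigma_i$, and two more as hubs for the blank tile. Form cliques of order $D$ on all but fewer than $D$ of the other vertices. Arrange as many cliques as possible into copies of $\Sigma_i$, and declare the rest blank. Give each clique the standard star of its tile, with no two edges leaving at the same vertex. All copies of $\Sigma_i$ use the same hubs.

Identify the vertices of $\Gamma$ with the corresponding column hubs, and add and delete edges between them so that $G^*[V(\Gamma)]=\Gamma$. Finally, for all distinct $x,y\in I$, delete the crossing edges between hubs of column $x$ and hubs of column $y$.

Let $z'$ be the number of pairs of vertices in different classes of $\Gamma$, and put
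$$E_0=t_r(n)+\lambda(n-rh_0)-z'-\binom r2(|I|^2-|I|).$$
In each class, the unused vertices, the two blank hubs and the blank cliques cost at most $\lambda(D+1)+1\le D^2$ edges in comparison with this formula. Hence
\begin{equation}\label{size}
e(G^*)\ge E_0+e(\Gamma)-rD^2 .
\end{equation}

\medskip
\noindent\textbf{Step 5. The copies of $H$ in $G^*$.}

In this step, ``clique'' means one of the cliques of order $D$ just constructed.

\begin{claim}\label{model}
No class of $G^*$ contains $K_{b,t}$. Every $K_{a,a}$ inside a class lies in a clique. The graph $G^*$ contains no pattern, even after permuting the classes.
\end{claim}
\begin{proof}
Within its class, a clique vertex has degree at most $D$ and is adjacent to at most one hub. So
\begin{equation}\label{inG}
\text{every $K_{j,k}$ inside a class with $j\ge2$ and $k>D$ lies in $\Gamma$.}
\end{equation}
In a $K_{b,t}$ the $b$ vertices of degree $t>v(B)$ would be public, contrary to Claim~\ref{piece}(d). Since $a>d$, the same claim shows that a $K_{a,a}$ inside a class meets a clique. It is $a$-edge-connected and fewer than $a$ edges leave the clique, so it lies in the clique. Any vertex of the class with $a$ neighbours in a clique also belongs to it. This excludes the patterns for (R2). It also shows that an embedding of any later pattern maps each halved cell onto a clique.

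Suppose that a class contains $S_0$. By Claim~\ref{piece}(d), some vertex of depth at most $2$ is in a clique. One of its $a$ branches uses no edge leaving this clique. But that branch has more than $D$ vertices.

Finally, $G^*$ satisfies (R3)--(R6) by construction. For (R6), note that the statements holding for column hubs are exactly those displayed in $\Sigma_i$, and that (R6b) follows from Claim~\ref{piece}(d). An embedding of a pattern sends distinct cells onto distinct cliques, hubs to hubs, and stars into stars. So it preserves the tile, the two hubs and the neighbouring cells of each good cell in the violation, and hence the statements involved. It would therefore give a violation in $G^*$.
\end{proof}

\begin{claim}\label{rigid}
Every embedding $\psi$ of $H$ into $G^*$ maps each piece onto one of the graphs $P_f$ in some bundle. Consequently $p_H(G^*)\le\mu/m$.
\end{claim}
\begin{proof}
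\emph{Classes.} For each set of size $rt$ in the blow-up defining $T$, choose a class that receives at least $t$ of its vertices. No class contains $K_{b,t}$, so this is a proper colouring of the graph that was blown up. Hence some $Z_i$ gets all colours. Let $\pi(j)$ be the class chosen for its $j$th set. Then $\pi(j)$ is also chosen for the $j$th set of each blown-up layer after $Z_i$. Call a vertex of class $j$ \emph{misplaced} if its image is not in class $\pi(j)$.

Suppose $i\ge1$. For $j\ne j'$, fewer than $b$ vertices of class $j$ in $F_i$ go to class $\pi(j')$. So fewer than $\sigma$ vertices of $F_i$ are misplaced. If $F_i$ consists of $\sigma$ copies of a pattern, one copy has no misplaced vertex. Suppose $F_i$ is guarded and a vertex $v$ of its pattern is misplaced. Then at least $D$ of the copies of $K_{a,a}$ attached to $v$ go to the class of $\psi(v)$. Each lies in a clique, which must contain $\psi(v)$, and one clique cannot hold them all. So in both cases $G^*$ contains a pattern, contrary to Claim~\ref{model}.

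Thus $i=0$. We use the absence of $K_{b,t}$ four more times. At least $b$ vertices of $A^j$ go to class $\pi(j)$, for every $j$. Hence at least $t$ of the vertices $L_8^j$ of the extra pieces go there, and hence at least $b$ vertices of $L_9^j$ do. So fewer than $r^2t$ vertices in the blocks of the pieces are misplaced. Choose a piece in which none is.

\emph{Blocks.} By \eqref{inG}, the $j$th block of this piece is mapped into one class of $\Gamma$. Its minimum degree $s_j$ exceeds $3c$. So its image contains no pin, and thus has only special edges. A vertex over a tree vertex of depth $1,\dots,r$ has at most $3c$ internal special edges. So the image contains no such vertex, and hence no root. It therefore lies over a single block of $J$, say the $k$th. The vertices over the two sides of that block have at most $cs_k$ and $ct_k$ neighbours over the block, respectively. Since $t_j>cs_k$, we get $s_j\le cs_k$ and $t_j\le ct_k$. Thus $k=j$.

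\emph{Sorts.} A vertex outside $\Gamma$ has at most one internal neighbour in $\Gamma$. So
\begin{equation}\label{pin}
\text{a vertex of $G^*$ with two neighbours in each class of $\Gamma$ belongs to $\Gamma$.}
\end{equation}
Consider one tree of $J$ and the fixed complete group of the chosen piece. Call a vertex over a tree vertex $u$ \emph{active} if the types of the coordinates of its line agree with the positions of the edges of this tree at $u$. This makes sense, as these positions differ only in the direction of $u$. An active vertex over a non-leaf has an active neighbour over each child.

We show by induction from the leaves that an active vertex $y$ over a non-leaf $u$ is mapped to a vertex over $u$. By \eqref{pin}, $\psi(y)\in V(\Gamma)$. By (Q1) it is not a pin, so its edges to the images of these $2r$ neighbours are special. It therefore lies over a vertex of $J$ adjacent to all children of $u$ or, if they are leaves, to a vertex in each of their blocks. The only such vertex is $u$, since a vertex of $L_9$ has no neighbour in its own class.

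Every root of $H$ is active for one of the trees, so it is mapped to a root of the same sort. Now consider an arbitrary piece. By (Q2), Claim~\ref{piece}(b) and \eqref{pin}, each pin is mapped into $\Gamma$. A non-pin of $\Gamma$ is adjacent to roots of at most one sort, so the image is a pin. By (Q4) it has the same sort. In the same way, (Q3) and (Q4) show that all remaining vertices are mapped to vertices of $\Gamma$ of the same sort.

\emph{Bundles.} Pins and keys are private. By Claim~\ref{piece}(c), those of one piece go to one bundle. Every other vertex of the piece is adjacent to one of its pins, so the whole piece goes to this bundle, which we identify with $B$. Since $m>v(B)$, some other piece goes to a different bundle. The images of the roots and controls are common to the two bundles, so they lie in some $P_f$. Write $f=A_1\times\dots\times A_{r+1}\times\Omega$.

Adjacent vertices of $B$ agree in all coordinates outside their two directions. Let $y$ be a pin of the piece and $\delta$ a direction other than its own. Then $y$ is adjacent to a root of a third direction, so the $\delta$th coordinate of $\psi(y)$ is in $A_\delta$. By (Q3), the same follows for all other vertices. So every edge $(x,\omega)$ of the image has $x\in\prod_\delta A_\delta$. It remains to show that $\omega\in\Omega$.

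By Claim~\ref{piece}(c), the pins and controls of a sheet $\omega_0$ of the piece go to a single sheet $\omega_0'$. The controls show that $\omega_0'\in\Omega$. This deals with the edges at pins. All sheets of $P$ have equally many pins, so $\omega_0\mapsto\omega_0'$ is a bijection onto $\Omega$.

Let $yy'$ be a special edge of the sheet $\omega_0$, where $y$ is a port. Its image is special, and $\psi(y)$ is adjacent to a pin of the sheet $\omega_0'$. So $\psi(y)$ belongs to that sheet and lies over an end of the kind of $\omega_0'$. If $y'$ is also a port, the same holds for $\psi(y')$, and the image edge lies in the sheet $\omega_0'$. Thus the bijection maps the sheets whose kind has no root end to sheets with the same property. By counting, it also preserves the property of having a root end. So if $y'$ is a root, then the kind of $\omega_0'$ joins a root sort to the vertex $u$ below $\psi(y)$. No other edge of $J$ joins $u$ to a root sort, and $\psi(y)$ records the group of $\omega_0'$. Again the image edge lies in the sheet $\omega_0'$.

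Hence the piece is mapped into $P_f$, and so onto it. Any two of the graphs $P_f$ share an edge. So in a family of edge-disjoint copies of $H$, all pieces lie in different bundles.
\end{proof}

In particular $G^*-E(\Gamma)$ is $H$-free. It contains a large complete $r$-partite graph, so $\chi(H)>r$. With Claim~\ref{colour} this gives $\chi(H)=r+1$. By \eqref{size},
\begin{equation}\label{lower}
\ex(n,H)\ge t_r(n)+\lambda n-O(1).
\end{equation}

\medskip
\noindent\textbf{Step 6. The Tur\'an number of $H$.}

We first bound the size of a graph that obeys the rules. A \emph{tableau} is a rectangular array of good cells, joined by their arrows, whose tiles form some $\Sigma_i$. By (R5a), each of its rows and columns has a hub. By (R5d) and Lemma~\ref{tiles}(b), the row hubs are distinct and so are the column hubs. A row hub differs from a column hub because of the cell where the row and the column meet. So a tableau has exactly $h_0$ hubs.

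\begin{claim}\label{count}
Let $V$ be a class of a graph with $r$ classes.
\begin{itemize}
\item[(a)] If (R1) and (R2) hold and $Z\subset V$ spans no $K_{a,a}$, then
$$e(V)\le\frac D2\left(|V|-\frac{|Z|^2}{|V|}\right)+2\beta D|V|.$$
\item[(b)] Suppose that all the rules hold. Then $e(V)\le\lambda|V|$. If $V$ contains no tableau, then $e(V)\le\lambda_0|V|$. If $W$ is the set of hubs of a tableau in $V$, then $e(V)\le\lambda(|V|-h_0)+e(W)$.
\end{itemize}
\end{claim}
\begin{proof}
By (R1) and Lemma~\ref{tree}, every non-empty subset of $V$ induces a graph that contains either a vertex of degree less than $\beta D$ or a copy of $K_{a',a'}$.

(a) Repeatedly remove such a vertex, or a maximal dense set $S$ of the remaining graph that contains a $K_{a',a'}$. By (R2), removing $S$ destroys at most
$$\frac{|S|^2-|S\cap Z|^2}2+\beta D|S|+2a(D+K')\le\frac D2\left(|S|-\frac{|S\cap Z|^2}{|S|}\right)+2\beta D|S|$$
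edges. The last bound is also valid when $S$ is a single removed vertex. Sum over all steps and apply the Cauchy--Schwarz inequality.

(b) Start from a good cell with a corner tile, and fill a rectangle row by row by following the arrows. By (R5a), (R5c) and Lemma~\ref{tiles}(a), this can be continued until we reach a bad cell or complete a tiling. From any good cell placed in this way, walking left and then down recovers its position and the starting cell. So no good cell is placed twice, in the same rectangle or in different ones.

No bad cell is reached from two starting cells. If it were reached from the left in both rectangles, or from below in both, they would share a good cell by (R5b). Otherwise it is reached along the bottom row of one and the first column of the other, which (R5b) also forbids.

A bad cell has weight at most $K-1$. Only cells with corner tiles have weight above $K$, and their weight is at most $K+1$. So if there are $k$ cells and $k'$ tableaux, the total weight is at most $Kk+k'$, and $k'\le k/s$. The edges inside cells, between cells, and from cells to hubs therefore number at most $\lambda_0Dk+k'\le\lambda Dk$.

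Let $V'$ be the set of vertices outside the cells. Let $W$ be empty or the set of hubs of a tableau. It suffices to show that the uncounted edges not inside $W$ number at most $\frac{D-1}2|V'\setminus W|$. By (R6a) and (R6b), a vertex outside $W$ has at most $d$ neighbours in $W$. A vertex of $V'$ that is not a hub sends at most one edge to the cells.

We remove the vertices of $V'\setminus W$ step by step. A vertex with fewer than $\beta D$ remaining neighbours in $V'\setminus W$ accounts for at most $\beta D+d+1\le(D-1)/2$ edges. If there is no such vertex, extend a $K_{a',a'}$ to a maximal dense set $S$ in what remains of $V'$. The hubs in $W$ have degree at least $N_0>D+K'$, so $S\cap W=\emptyset$ by (R2). By (R2) and (R3), $S$ accounts for at most $e(S)+2a(D+K'-|S|)$ edges. If $|S|<D$, this is at most $\frac{D-1}2|S|$ because $|S|\ge4a(K'+1)$. If $|S|=D$, the same bound holds because $S$ is not a cell.
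\end{proof}

Now let $G$ be an $H$-free graph with $n$ vertices and $\ex(n,H)$ edges. Choose classes $V_1,\dots,V_r$ with the largest number of crossing edges. By Lemma~\ref{stab} and \eqref{lower}, there are $o(n^2)$ internal edges and $o(n^2)$ missing crossing edges, and $|V_j|=n/r+o(n)$. Let $\alpha_j(x)$ be the proportion of $V_j$ adjacent to a vertex $x$. For $x\in V_i$ and $j\ne i$, the choice of the classes and the minimum degree give
\begin{equation}\label{alpha}
\alpha_i(x)\le\alpha_j(x)+o(1),\qquad\eta(x):=\sum_{l\ne i}(1-\alpha_l(x))\le\alpha_i(x)+o(1).
\end{equation}
In particular $\alpha_j(x)\ge1/2-o(1)$.

\begin{claim}\label{obey}
For large $n$, the graph $G$ obeys all the rules.
\end{claim}
\begin{proof}
Fix any $\gamma>0$. If we take $\gamma n$ vertices from each class, they span a complete $r$-partite graph with parts of size $v(H)$, since only $o(n^2)$ crossing edges are missing. Call a vertex set \emph{$\gamma$-extendable} if, for each $j$, its vertices outside $V_j$ have at least $\gamma n$ common neighbours in $V_j$. By Claim~\ref{colour}, the following holds for large $n$.
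\begin{itemize}
\item[($*$)] No $\gamma$-extendable set contains a copy of some $F_i$, with the classes preserved up to a permutation, together with a disjoint matching of $v(H)$ edges inside one class.
\end{itemize}
Put $\eps=1/(12r\,v(H))$, and let $Y_0$ be the set of vertices with at least $\eps n$ internal neighbours. By \eqref{alpha}, any other vertex misses at most $2\eps n$ crossing edges. Any set of at most $3v(H)$ vertices with this last property is $1/(3r)$-extendable.

\emph{(I) Vertices of large internal degree.} Let $Y$ be a set of bounded size. Divide each class into \emph{atoms} according to the neighbourhoods in $Y$. Choose $v_j\in V_j$ independently and uniformly at random. If every $v_j$ lies in an atom of size at least $\gamma n$, then fewer than $\sigma$ vertices of $Y$ are adjacent to all the $v_j$, because $H-X$ is $r$-colourable. Taking expectations with $\gamma$ small, we get $\sum_{x\in Y}\prod_j\alpha_j(x)\le\sigma$. Each vertex of $Y_0$ has $\prod_j\alpha_j(x)\ge\eps^r$, so $|Y_0|\le\sigma\eps^{-r}$. Also $\sum_j\alpha_j(x)\le r-1+\prod_j\alpha_j(x)$. Hence, for every bounded $Y$,
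\begin{equation}\label{surplus}
e(G)\le t_r(n)+\sum_ie(V_i\setminus Y)+\sigma n .
\end{equation}

\emph{(II) Finding guards.} By ($*$), no $V_i\setminus Y_0$ contains $\sigma+v(H)$ disjoint copies of a basic pattern. So there is a bounded set $Y\supset Y_0$ such that $G-Y$ satisfies (R1) and (R2). By Claim~\ref{count}(a), $G$ has at most $C_1n$ internal edges, where $C_1$ does not depend on $n$. If some $n/(3r)$ vertices of one class spanned no $K_{a,a}$, then Claim~\ref{count}(a) and \eqref{surplus} would give
$$e(G)\le t_r(n)+\left(\frac D2-\frac D{18r}+\frac D{50r}+\sigma+o(1)\right)n .$$
This contradicts \eqref{lower}, since $\lambda>(D-1)/2$. So the neighbourhood of any vertex in any other class contains any fixed number of disjoint copies of $K_{a,a}$. We may choose them among the vertices that miss $o(n)$ crossing edges, and we may choose a matching in the same way. Now ($*$) gives the following.
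\begin{itemize}
\item[($**$)] For fixed $\gamma>0$ and large $n$, no pattern in $G$ is $\gamma$-extendable.
\end{itemize}

\emph{(III) Every vertex misses few crossing edges.} Put $\xi=\eps^2/(3r^2)$ and $\eps_0=\eps$, and define
$$\gamma_k=\frac{\xi}{2r^2C_1\,2^{2C_1/\eps_k}},\qquad\eps_{k+1}=\frac{\gamma_k}{4v(H)}.$$
Let $Y_k$ be the set of vertices with at least $\eps_kn$ internal neighbours, so $|Y_k|\le2C_1/\eps_k$. For some $k\le2C_1/\xi$, at most $\xi n$ internal edges meet $Y_{k+1}\setminus Y_k$.

Choose random $v_j\in V_j$ as before. Form $G'$ by deleting $Y_{k+1}\setminus Y_k$, and also every $x\in Y_k$ that is non-adjacent to some $v_j$ outside its own class. With probability at least $1-\xi/C_1$, every $v_j$ lies in an atom of size at least $\gamma_kn$ with respect to $Y_k$. In that case any $v(H)$ vertices of $G'$ are $\gamma_k/2$-extendable in $G$. Then $G'$ obeys the rules by ($**$), and it has at most $\lambda n$ internal edges by Claim~\ref{count}(b).

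A vertex $x\in Y_k$ is deleted with probability at most $\eta(x)$. Write $\alpha(x)=\alpha_i(x)$ for $x\in V_i$. Taking expectations, we see that $G$ has at most
$$(\lambda+2\xi+o(1))n+\frac nr\sum_{x\in Y_k}\eta(x)\alpha(x)$$
internal edges. It misses at least $\frac nr\sum_{x\in Y_k}\eta(x)-o(n)$ crossing edges. So \eqref{lower} yields
$$\sum_{x\in Y_k}\eta(x)(1-\alpha(x))\le2r\xi+o(1).$$
By \eqref{alpha}, $1-\alpha(x)\ge\eta(x)/r-o(1)$. Hence $\eta(x)\le\eps$ for all $x\in Y_k$, and in particular for all $x\in Y_0$.

So every vertex of $G$ misses at most $2\eps n$ crossing edges. Any pattern in $G$ would then be $1/(3r)$-extendable, contrary to ($**$).
\end{proof}

\begin{claim}\label{upper}
For large $n$, $\ex(n,H)\le E_0+e(\Gamma)-\tau_H(\Gamma)$.
\end{claim}
\begin{proof}
By Claims~\ref{count}(b) and~\ref{obey} and by \eqref{lower}, every class of $G$ contains a tableau. By (R5e), we may number the classes so that $V_i$ contains a tableau for $\Sigma_i$. Let $W_i$ be its set of hubs. Identify $V(\Gamma)$, and a copy of $I$ in each class, with the corresponding column hubs. By (R6a) and (R6b), every edge inside $W_i$ is an edge of $\Gamma$.

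By (R6c), the edges between the copies of $I$ in $V_i$ and $V_j$ form an order-preserving matching. Write its size as $|I|-z_{ij}$. Claim~\ref{count}(b) gives
$$e(G)\le E_0+e(G[V(\Gamma)])-\sum_{i<j}z_{ij}.$$
If some $z_{ij}\ge z^2$, then $e(G)\le E_0$ and we are done.

Otherwise, let $u\in V_i$ and $v\in V_j$ be non-adjacent vertices of $\Gamma$ with $i\ne j$. Some $x\in V_i$ in the middle third of their run is matched to some $y\in V_j$. As the matching preserves order, $|x-y|\le z_{ij}<z^2$, so $y$ is in the same run. By (R6d), $uv\notin E(G)$. Thus $G[V(\Gamma)]$ is an $H$-free subgraph of $\Gamma$, and it has at most $e(\Gamma)-\tau_H(\Gamma)$ edges.
\end{proof}

Finally, recall that $e(H)=m\,e(P)$. By \eqref{mu}, \eqref{size} and Claims~\ref{cover}, \ref{rigid} and~\ref{upper}, for all large $n$,
\begin{eqnarray*}
\phi(n,H)-\ex(n,H)&\ge&e(G^*)-(e(H)-1)p_H(G^*)-\ex(n,H)\\
&\ge&\tau_H(\Gamma)-(m\,e(P)-1)\frac\mu m-rD^2\\
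&\ge&\frac\mu{2m}-rD^2\ \ge\ C .
\end{eqnarray*}
This proves Theorem~\ref{main}.\qed

\end{document}
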